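# A direct proof that transitive post-Lie algebroids are locally action algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munthe-Kaas, Stern and Verdier proved that a transitive post-Lie algebroid whose product comes from an ordinary connection is locally the action algebroid of a Lie algebra, and globally so over a simply connected base. The Lie algebra is abelian in the pre-Lie case. We prove both theorems and their converses by three applications of the product rule. The only other input is the existence of parallel frames for a flat connection, which the original proof also uses and which we prove in an appendix. The argument needs no torsion, dual connection or Bianchi identity, and no computation with a Jacobi identity.

## 1. The theorem

Everything is smooth and real, and simply connected spaces are connected. Let $A\to M$ be a vector bundle of finite rank, $\rho\colon A\to TM$ a bundle map (the *anchor*), and $\nabla$ an ordinary linear connection on $A$, that is, a $TM$-connection. Write $[\cdot,\cdot]_J$ for the bracket of vector fields and

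$$R(V,V')=\nabla_V\nabla_{V'}-\nabla_{V'}\nabla_V-\nabla_{[V,V']_J}$$

for the curvature tensor. Given a bilinear operation $[\cdot,\cdot]$ on $\Gamma(A)$, put

$$X\triangleright Y=\nabla_{\rho X}Y,\qquad [\![X,Y]\!]=X\triangleright Y-Y\triangleright X+[X,Y].\tag{1}$$

These data form a *post-Lie algebroid* if $[\cdot,\cdot]$ is a tensorial (that is, $C^\infty(M)$-bilinear) Lie bracket and, for all sections $X,Y,Z$,

$$X\triangleright[Y,Z]=[X\triangleright Y,Z]+[Y,X\triangleright Z],\tag{P1}$$

$$X\triangleright(Y\triangleright Z)-Y\triangleright(X\triangleright Z)=[\![X,Y]\!]\triangleright Z.\tag{P2}$$

These are the standard axioms [ML], with the associator identity rearranged as (P2). (The last term of (P1) is misprinted in [MSV, Definition 2.17]; the proofs there use the form above.) A *pre-Lie algebroid* is the case $[\cdot,\cdot]=0$.

An *action* of a Lie algebra $\mathfrak g$ on a manifold $U$ is a homomorphism $\mathfrak g\to\mathfrak X(U)$, $\xi\mapsto\xi_U$. Its *action algebroid* is the bundle $U\times\mathfrak g$, whose sections are the functions $U\to\mathfrak g$. The anchor is $\rho(x,\xi)=\xi_U(x)$, and the bracket of two sections is

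$$(\rho X)(Y)-(\rho Y)(X)+[X,Y]_{\mathfrak g},\tag{2}$$

where the last term is taken pointwise. The *canonical flat connection* is $\nabla=d$. The action is *transitive* if $\rho$ is surjective.

**Theorem** ([MSV, Theorems 4.2 and 4.4]). *Suppose that $\rho$ is surjective. The following are equivalent.*

* **(a)** *$(A,\rho,[\cdot,\cdot],\nabla)$ is a post-Lie algebroid.*
* **(b)** *Near each point, $(A,\rho,[\![\cdot,\cdot]\!],\nabla)$ is isomorphic to the action algebroid of a transitive Lie algebra action, with its canonical flat connection.*
* **(c)** *Such an isomorphism exists over every simply connected open subset of $M$, in particular over $M$ if $M$ is simply connected.*

*The same holds with "pre-Lie" in (a) and "abelian Lie algebra" in (b) and (c).*

## 2. Previous work and what is new

The case $A=TM$ goes back to Cartan [C] and Nomizu [N, §20]. Munthe-Kaas and Lundervold [ML] defined post-Lie algebroids and showed that actions give examples. Pre-Lie algebroids also appear as *left-symmetric algebroids* [LSBC]. Benayadi and Boucetta [BB, Lemma 2.1] consider those in which $\ker\rho$ acts trivially.

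Blaom [B, Theorem A] and Arias Abad and Crainic [AC, Proposition 2.12] proved a closely related criterion. A *Lie algebroid* over a simply connected base is an action algebroid exactly when it has a flat connection with vanishing basic curvature. Fischer [F, Corollary 2.2] notes that the bracket of such a Lie algebroid has the form (1), with $[\cdot,\cdot]$ parallel.

The theorem above is due to Munthe-Kaas, Stern and Verdier, and theirs is the only proof of the full statement that I know. It first shows that $[\![\cdot,\cdot]\!]$ makes $A$ a Lie algebroid. It then uses two Bianchi-type identities to translate the axioms into the flatness of $\triangleright$ and of a dual connection. Finally it adapts the argument of [AC].

**What is new** is a proof that omits both the preliminary construction of the Lie algebroid and this translation. Flatness of $\nabla$ follows from (P2) alone, and in a parallel frame the two axioms become the definition of a Lie algebra action. The steps are equivalences, so one argument gives both directions of both theorems. It also applies to brackets that are not Lie brackets (Section 5).

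The individual devices are classical. Taking $\mathfrak g$ to be the space of parallel sections is common to [B], [AC] and [MSV]. Testing an identity on $fZ$ is Herz's device [H]; it is usually applied to the Jacobi identity, and we apply it to (P2). That a connection acting by derivations preserves a fibrewise bracket is familiar from Lie algebra bundles [AC, §2.3].

## 3. The proof

We use one textbook fact, proved in the appendix.

**Fact.** *A vector bundle with a flat connection over a simply connected manifold has a parallel frame. Equivalently, it has a trivialization in which $\nabla=d$.*

We may assume that $A$ has positive rank, since otherwise there is nothing to prove. In Steps 1 and 2, $[\cdot,\cdot]$ is any tensorial bilinear operation. All operations are then local, so by cutoff functions the axioms may equally be tested on global or on local sections.

**Step 1: the meaning of (P2).** For sections $X,Y$, consider the vector field

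$$W=W(X,Y)=[\rho X,\rho Y]_J-\rho[\![X,Y]\!].$$

By the definition of curvature, (P2) is the equation

$$R(\rho X,\rho Y)Z+\nabla_WZ=0.$$

Suppose that it holds, and replace $Z$ by $fZ$. Since $R$ is a tensor, the product rule leaves $W(f)\,Z=0$ for all $f$ and $Z$. Hence $W=0$. Then $R(\rho X,\rho Y)=0$, and so $R=0$ because $\rho$ is surjective. The converse is immediate, so

$$\text{(P2)}\iff R=0\ \text{ and }\ W\equiv0.\tag{3}$$

**Step 2: the axioms in a parallel frame.** Suppose that, over a connected open set $U$, we have $A=U\times\mathfrak g$ and $\nabla=d$, where $\mathfrak g$ is a vector space. Then $X\triangleright Y=(\rho X)(Y)$ is a directional derivative. Also $[X,Y]=c(X,Y)$, where $c$ is a smooth function from $U$ to the space of bilinear maps $\mathfrak g\times\mathfrak g\to\mathfrak g$.

By the product rule, the two sides of (P1) differ by $\bigl((\rho X)c\bigr)(Y,Z)$. Since $\rho$ is surjective, over $U$ we have

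$$\text{(P1)}\iff c\text{ is constant}.\tag{4}$$

Now write $X=\sum X^ie_i$ and $Y=\sum Y^je_j$ in a basis of $\mathfrak g$. The product rule for vector fields gives

$$[\rho X,\rho Y]_J=\rho(X\triangleright Y-Y\triangleright X)+\sum_{i,j}X^iY^j\,[\rho e_i,\rho e_j]_J .$$

Thus $W=\sum X^iY^j\bigl([\rho e_i,\rho e_j]_J-\rho[e_i,e_j]\bigr)$, and over $U$ we have

$$W\equiv0\iff \rho[\xi,\eta]=[\rho\xi,\rho\eta]_J\ \text{ for all constant sections }\xi,\eta.\tag{5}$$

**Step 3: conclusion.**

(a)⇒(c). By (3), $\nabla$ is flat. Over a simply connected open set $U$, the Fact gives a trivialization as in Step 2. By (4), all fibres carry the same Lie bracket $c$, which makes $\mathfrak g$ a Lie algebra. By (3) and (5), $\xi\mapsto\rho\xi$ is an action of $\mathfrak g$. It is transitive because $\rho$ is surjective. In this trivialization $\nabla=d$, and the bracket $[\![\cdot,\cdot]\!]$ of (1) is exactly (2).

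(c)⇒(b). Take coordinate balls.

(b)⇒(a). Work in one of the given trivializations, over a connected set. There $\nabla=d$, so $R=0$. Comparing (1) with (2) shows that $[\cdot,\cdot]$ is the pointwise bracket of $\mathfrak g$. It is therefore a tensorial Lie bracket, with $c$ constant. Now (4) gives (P1), while (5) and (3) give (P2).

In both directions $[\cdot,\cdot]$ is locally the pointwise bracket of $\mathfrak g$. It vanishes exactly when these Lie algebras are abelian, which gives the pre-Lie statement. ∎

## 4. Comparison with the earlier proof

The table lists the ingredients of the proof in [MSV], with the numbering of the arXiv version. Here $T$ is the torsion of $\triangleright$, and $\overline R$ is the curvature of the dual connection $\overline\nabla_XY=Y\triangleright X+[\![X,Y]\!]$.

| Ingredient in [MSV] | In Section 3 |
|---|---|
| Jacobi identity for $[\![\cdot,\cdot]\!]$ (Props. 2.13, 2.18) | Not needed |
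| Associator in terms of curvature and torsion (Prop. 2.11); the anchor preserves brackets (Prop. 3.5) | Replaced by Step 1 |
| $\overline\nabla$ is a connection (Prop. 3.9); algebroid curvature and torsion are tensors (§3.2) | Not needed |
| Identity expressing $\nabla T$ through the two curvatures (Prop. 2.5) | Not needed |
| Identity for the cyclic sum of $T(X,T(Y,Z))$ (Prop. 2.7) | Not needed |
| Curvature characterizations of the axioms (Props. 3.13, 3.21, Thm. 3.26) | Replaced by (3) |
| Evaluation of $\overline R$ on a parallel frame (proof of Thm. 4.4) | Replaced by (4) |
| Separate converses (Props. 4.1, 4.3) | (3)–(5) read backwards |
| Parallel frames for a flat connection | Also used |

There are two reasons for the saving. First, the earlier proof converts (P1) into $\overline R=0$, and then converts $\overline R=0$ into the constancy of the structure functions of $[\![\cdot,\cdot]\!]$. Each conversion uses the Jacobi identity. But the two brackets agree on parallel sections, so (P1) already states this constancy.

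Second, the earlier proof obtains $W=0$ from the Jacobi identity for $[\![\cdot,\cdot]\!]$, which must be verified beforehand. Step 1 obtains $W=0$ and flatness together from (P2). That $[\![\cdot,\cdot]\!]$ is a Lie algebroid bracket becomes a consequence of the theorem.

Deducing the theorem from [B] or [AC] would not give these savings. Their criterion starts from a Lie algebroid, so one would have to verify the Jacobi identity, prove flatness and compute the basic curvature before applying it.

## 5. What the same proof also gives

This section is not needed for the theorem.

**Proposition.** *Let $[\cdot,\cdot]$ be any tensorial bilinear operation, not necessarily skew-symmetric or Lie. Suppose only that $\rho$ is surjective over a dense subset of $M$. Then (P1) and (P2) hold if and only if, over every simply connected open set $U$, there is a trivialization $A|_U=U\times\mathfrak g$ in which:*

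1. *$\nabla=d$;*
2. *$[\cdot,\cdot]$ is the pointwise extension of a fixed bilinear product on $\mathfrak g$;*
3. *$\rho[\xi,\eta]=[\rho\xi,\rho\eta]_J$ for all $\xi,\eta\in\mathfrak g$.*

*Proof.* Steps 1 and 2 use neither skew-symmetry nor the Jacobi identity. They use surjectivity only to deduce $R=0$ and $dc=0$, and these equations extend from a dense set by continuity. So (3)–(5) still hold, and together with the Fact they give the statement. ∎

In particular, under these hypotheses and (P1)–(P2), all fibres over a connected base are isomorphic as algebras. It then suffices to check the Lie axioms in a single fibre.

The proposition covers cases in which $[\![\cdot,\cdot]\!]$ is not a Lie algebroid bracket. For example, take any non-Lie algebra $\mathfrak m$, and let $\mathfrak g=\mathbb R^m\oplus\mathfrak m$ act on $\mathbb R^m$ by translations through its abelian first summand.

**Density is necessary** when $\dim M\ge2$ and $A$ has positive rank. If it fails, then $\rho$ has constant rank less than $\dim M$ near some point $p$. On a neighbourhood of $p$, choose a 1-form $\beta$ with $\beta\circ\rho=0$ and $\beta_p\ne0$. Choose a function $h$ compactly supported there, with $h(p)=0$ and $dh_p\wedge\beta_p\neq0$. The connections $\nabla$ and $\nabla+h\beta\otimes\mathrm{id}$ define the same product $\triangleright$. Their curvatures differ by $d(h\beta)\otimes\mathrm{id}\ne0$, so the axioms cannot force flatness.

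**The product must come from a $TM$-connection**, as Theorems 4.2 and 4.4 of [MSV] assume. Over a point, $\mathbb R$ with its ordinary multiplication is a pre-Lie algebra, whereas the canonical flat connection gives the zero product.

## Appendix: parallel frames

For completeness we give the classical radial proof of the Fact; compare [KN, Ch. II, §9].

On a coordinate ball centred at $0$, write $\nabla_i=\nabla_{\partial/\partial x^i}$. Flatness says that these operators commute. Extend a vector of $A_0$ to a section $Z$ by parallel transport along the rays $t\mapsto tx$. This section is smooth, because solutions of a linear ODE depend smoothly on parameters. By construction,

$$\sum_jx^j\nabla_jZ=0.$$

Apply $\nabla_i$ and commute the derivatives. The section $S=\nabla_iZ$ then satisfies

$$S+\sum_jx^j\nabla_jS=0.$$

This says that $t\mapsto t\,S(tx)$ is parallel along the ray $t\mapsto tx$. It vanishes at $t=0$, hence also at $t=1$. So $S=0$ for every $i$, and $Z$ is parallel. Since parallel transport is invertible, a basis of $A_0$ extends in this way to a parallel frame on the ball.

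Two parallel frames differ on their common domain by a locally constant matrix. The germs of parallel frames therefore form a covering space of the base. Over a simply connected base this covering has a section, which is a global parallel frame. ∎

The local form of the Fact is itself a special case of the theorem, so every proof of the theorem must use it or reprove it. Indeed, let $E$ be a flat bundle over a ball $B\subset\mathbb R^m$. Give $A=TB\oplus E$ the projection onto $TB$ as anchor, and the sum of the standard connection and the given one. With $[\cdot,\cdot]=0$ we have $R=0$ and $W=0$, so $A$ is pre-Lie by (3). The $E$-components of a parallel frame of $A$ are parallel and span $E$.
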